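\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,slashed}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\GSW}{\mathcal{GSW}}
\newcommand{\YM}{\mathcal{YM}}
\newcommand{\KW}{\mathcal{KW}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textsc{Step #1}.\enspace\ignorespaces}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{clm}{Claim}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title[The Palais--Smale condition]{The Palais--Smale condition for the generalized Seiberg--Witten functional}
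\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E15, 53C07}
\keywords{Seiberg--Witten functional, Kapustin--Witten functional, Palais--Smale condition, energy identity, $\Z_2$-harmonic 1-forms}

\begin{document}

\begin{abstract}
We determine when the generalized Seiberg--Witten functional satisfies the Palais--Smale condition on its whole configuration space. In dimension $n\le4$, for any compact gauge group, this happens if and only if the functional controls the $L^2$ norm of the section and either $n\le3$ or the Lie algebra is abelian. In the non-abelian four-dimensional case, $L^2$-bounded Palais--Smale sequences converge up to pure Yang--Mills bubbles, with no loss of energy. For $n\ge5$ the condition fails even for $\mathrm U(1)$. For the $\mathrm{SU}(2)$ Kapustin--Witten functional and its $\mathrm U(1)$ reduction $\cH$, we show that quadratic control of the $L^2$ norm is equivalent to the absence of $\Z_2$-harmonic $1$-forms. These results extend a theorem of Ai, Jiang and Jost, which requires an abelian group and a pointwise constraint on the section.
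\end{abstract}
\maketitle

\section{Introduction}

The Seiberg--Witten equations \cite{Wit}, Hitchin's equations \cite{Hit} and the Kapustin--Witten equations at $t=\pm i$ \cite{KW} have a common algebraic shape. On a closed oriented Riemannian $n$-manifold $M$, it is expressed by the generalized Seiberg--Witten equations
\[
F_A-\tfrac12\tau(\sigma)=0,\qquad \slashed D_A\sigma=0 .
\]
Here $A$ is a connection with compact gauge group $G$, $\sigma$ is a section of an associated bundle $S$, and $\tau$ is a quadratic map. The solutions are the zeros of the functional
\begin{equation}\label{eq:GSW}
\begin{split}
\GSW(A,\sigma)&=\int_M|F_A-\tfrac12\tau(\sigma)|^2+|\slashed D_A\sigma|^2\\
&=\int_M|F_A|^2+|\nabla_A\sigma|^2+\langle\fR\sigma,\sigma\rangle+\tfrac14|\tau(\sigma)|^2,
\end{split}
\end{equation}
where $\fR$ is the Riemannian curvature term in the Weitzenb\"ock formula. To apply Morse theory or min-max methods, one has to know whether $\GSW$ satisfies the Palais--Smale condition modulo gauge transformations.

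Jost, Peng and Wang \cite{JPW} proved this for the classical Seiberg--Witten functional. Ai, Jiang and Jost \cite{AJJ} derived the general formula \eqref{eq:GSW} and proved that weak solutions of the Euler--Lagrange equations are smooth. Their compactness theorem \cite[Thm.~1.2]{AJJ} concerns the special case $\cH$ in which $G=\mathrm U(1)$ and $\sigma$ is a $1$-form with values in a hermitian line bundle $E$. It gives subconvergence for those Palais--Smale sequences which lie in
\[
\mathcal V=\{(A,\sigma):|\sigma|^2\le c_0|\tau(\sigma)|\text{ pointwise}\}.
\]
The proof uses the embedding $W^{1,2}\subset L^4$, a global Coulomb gauge, and the constraint defining $\mathcal V$. The non-abelian case is left open there.

We give a necessary and sufficient condition, valid for all compact groups and without any constraint. Put
\[
m(r)=\inf\{\GSW(A,\sigma):\|\sigma\|_{L^2}=r\},\qquad c_\infty=\liminf_{r\to\infty}m(r).
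\]
We call $\GSW$ \emph{coercive} if $c_\infty=\infty$, that is, if $\|\sigma\|_{L^2}$ is bounded on every sublevel set. Let $\fg$ be the Lie algebra of $G$.

\begin{thm}\label{thm:main}
Let $2\le n\le4$ and let $G$ be any compact Lie group. Then $\GSW$ satisfies the Palais--Smale condition on the whole configuration space if and only if
\begin{enumerate}
\item[(a)] $n\le3$ or $\fg$ is abelian, and
\item[(b)] $\GSW$ is coercive.
\end{enumerate}
More precisely, under \textup{(a)} the condition holds at every level $c<c_\infty$, and it fails at the level $c_\infty$ whenever $c_\infty$ is finite.
\end{thm}

Sufficiency comes from the following description of Palais--Smale sequences, in which neither (a) nor (b) is assumed. We write $P$ for the underlying principal bundle and $\YM(A)=\int|F_A|^2$.

\begin{thm}\label{thm:bubble}
Let $2\le n\le4$, and let $(A_k,\sigma_k)$ be a Palais--Smale sequence with $\|\sigma_k\|_{L^2}$ bounded. Then there are a finite set $\Sigma\subset M$, a smooth critical point $(A,\sigma)$ on a bundle $P'$ over $M$, and non-flat Yang--Mills connections $B_1,\dots,B_J$ on $G$-bundles over $S^4$, such that along a subsequence:
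\begin{enumerate}
\item for every open $\Omega\Subset M\setminus\Sigma$ there are isomorphisms $u_k\colon P'|_\Omega\to P|_\Omega$ with $u_k^*(A_k,\sigma_k)\to(A,\sigma)$ strongly in $W^{1,2}(\Omega)$;
\item $|\nabla_{A_k}\sigma_k|\to|\nabla_A\sigma|$ in $L^2(M)$ and $|\sigma_k|\to|\sigma|$ in $L^4(M)$;
\item $\GSW(A_k,\sigma_k)\to\GSW(A,\sigma)+\sum_{j=1}^J\YM(B_j)$.
\end{enumerate}
If $J=0$, then $\Sigma=\emptyset$, $P'=P$, and one can take $\Omega=M$. This is always the case under \textup{(a)}.
\end{thm}

\begin{cor}\label{cor:main}
Let $2\le n\le4$ and assume \textup{(a)}.
\begin{enumerate}
\item A Palais--Smale sequence subconverges modulo gauge if and only if $\|\sigma_k\|_{L^2}$ does not tend to infinity. In particular, every Palais--Smale sequence in $\mathcal V$ subconverges.
\item If $\tau^{-1}(0)=\{0\}$, then the Palais--Smale condition holds on the whole space.
\item If $\inf\GSW<c_\infty$, then the infimum over the whole space is attained at a smooth solution of the Euler--Lagrange equations.
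\end{enumerate}
\end{cor}

Part (1) contains \cite[Thm.~1.2]{AJJ}. Since abelian connections do not bubble, one might expect it to persist for $\mathrm U(1)$ in all dimensions. It does not.

\begin{thm}\label{thm:five}
Let $n\ge5$ and suppose that $\fg$ acts non-trivially on $S$. Let $A_0$ be a smooth Yang--Mills connection on $P$; one always exists if $\fg$ is abelian. For every $c>\YM(A_0)$ there is a smooth Palais--Smale sequence at level $c$ such that $\sigma_k\to0$ in $L^4$, while $|F_{A_k}|^2$ concentrates at a point. Hence no subsequence converges modulo gauge in $W^{1,2}\cap L^4$, or even in $W^{1,2}$ if $\fg$ is abelian.
\end{thm}

Next we examine (b) for $\cH$ and for the Kapustin--Witten functional $\KW$ with group $\mathrm{SU}(2)$. In both cases $\tau^{-1}(0)\ne\{0\}$. Let $\Lambda(M)$ be the infimum of $\int_M|dv|^2+|d^*v|^2$ over the two-valued $W^{1,2}$ $1$-forms $\pm v$ of unit $L^2$ norm; see Section~\ref{sec:coercive}.

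Following Taubes \cite{T3}, a \emph{$\Z_2$-harmonic $1$-form} consists of a closed set $Z\ne M$, a Euclidean line bundle $\mathcal I$ over $M\setminus Z$, and a closed and coclosed $\mathcal I$-valued $1$-form $v$. One requires that $\nabla v\in L^2$ and that $|v|$ extends to a H\"older continuous function on $M$ with zero set $Z$.

\begin{thm}\label{thm:growth}
For $\cH$ and $\KW$, in every dimension $n\ge2$ and on every bundle,
\[
\lim_{r\to\infty}\frac{m(r)}{r^2}=\Lambda(M).
\]
Moreover, $\Lambda(M)=0$ if and only if $M$ carries a $\Z_2$-harmonic $1$-form.
\end{thm}

\begin{thm}\label{thm:H}
Consider $\cH$ on its whole configuration space.
\begin{enumerate}
\item If $2\le n\le4$ and $M$ carries no $\Z_2$-harmonic $1$-form, then $\cH$ satisfies the Palais--Smale condition for every $E$. This applies to every K\"ahler surface with $H^0(M,\mathrm{Sym}^2\Omega^1_M)=0$, for instance to every smooth surface in $\mathbb{CP}^3$ with any K\"ahler metric.
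\item If $n=2$ and $M$ has genus $g$, then $\cH$ satisfies the Palais--Smale condition if and only if $|\deg E|>2g-2$.
\end{enumerate}
\end{thm}

We now describe the ingredients and their origins. For the pure Yang--Mills functional, the Palais--Smale condition in dimensions two and three is proved in \cite{Rade}, and the bubbling of Palais--Smale sequences in dimension four was analysed by Taubes \cite{T1,T2}. Our treatment of the connection follows the methods of these papers and of \cite{U1,U2,Sed,Riv}, and uses local gauges only.

The additional difficulty is the section. Its quartic term is critical in dimension four and may be degenerate. For exact Yang--Mills--Higgs fields, the maximum principle is used to rule out concentration of the section \cite{HJW}, but it is not available for Palais--Smale sequences. The truncation argument which replaces it in \cite{JPW,AJJ} needs the inequality defining $\mathcal V$. We instead test the derivative with $\sigma_k$ itself and compare with the same identity for the limit. All critical terms in this identity have the same sign, so none of them can lose mass.

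The necessity of (b) is a gauge-invariant form of a principle of \v Caklovi\'c, Li and Willem \cite{CLW}. Theorem~\ref{thm:five} uses a lattice of wave packets, whose current sustains a lump of curvature at vanishing cost. It does not conflict with the compactness result of Pigati and Stern \cite[Sect.~7]{PS}, where the potential is modified for large values of the section.

In dimensions two and three, Taubes \cite[Thms.~1.1a and 1.2]{T3} proved that a sequence with bounded $\KW$ and unbounded $\|\sigma\|_{L^2}$ produces a $\Z_2$-harmonic $1$-form. His convergence statement is much finer than ours. In dimension four he treated exact solutions of first order equations \cite{T4}. Theorem~\ref{thm:growth} needs only energy $o(r^2)$, holds in all dimensions, and includes the converse. Its proof rests on Almgren's theory of multiple-valued functions, in the form given in \cite{DS}. The non-compact families in Theorem~\ref{thm:H}(2) are those of Hitchin \cite{Hit}, and the threshold is the Milnor--Wood bound.

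\begin{rmk}
\begin{enumerate}
\item The hypothesis of Corollary~\ref{cor:main}(2) is the weakest one that involves only $\tau$. If $\tau(s)=0$ and $s\ne0$, then the constant sections $ts$ on a flat torus are an unbounded family of zeros of $\GSW$.
\item This hypothesis holds for $\mathrm U(N)$ monopoles in dimension three, where $\sigma\in\mathbb C^2\otimes\mathbb C^N$. Indeed, $\tau(\sigma)=0$ means that $\sigma\sigma^*=1\otimes X$ for some $X$. Such an endomorphism has even rank, so $\sigma=0$.
\item By Theorem~\ref{thm:H}(2), $\cH$ can be coercive although $\Lambda(M)=0$. So $\Z_2$-harmonic forms alone do not decide the Palais--Smale condition. For $n=3,4$ and $\Lambda(M)=0$, we do not obtain an explicit description of the bundles for which (b) holds.
\end{enumerate}
\end{rmk}

Section~\ref{sec:setting} fixes the setting, and Section~\ref{sec:local} contains the local analysis. We prove Theorem~\ref{thm:bubble} in Section~\ref{sec:compact}. In Section~\ref{sec:failure} we construct non-compact sequences and prove Theorems~\ref{thm:main} and~\ref{thm:five}. Theorems~\ref{thm:growth} and~\ref{thm:H} are proved in Section~\ref{sec:coercive}.

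\section{The geometric settings}\label{sec:setting}

\subsection{Configurations}
We assume that $M$ is connected and fix an invariant inner product on $\fg$. Let $\Gamma$ be either $\mathrm{Spin}(n)\times_{\Z_2}G$, as in \cite{AJJ}, or $\mathrm{SO}(n)\times G$. Let $P$ be a principal $\Gamma$-bundle lifting the frame bundle of $M$. Connections on $P$ are required to induce the Levi-Civita connection. They form an affine space over $\Omega^1(\ad P)$, where $\ad P=P\times_\Gamma\fg$, and $F_A$ denotes the $\fg$-part of the curvature. Isomorphisms and gauge transformations cover the identity of the frame bundle and are of class $C^0\cap W^{2,2}$.

Let $S=P\times_\Gamma S_0$ for an orthogonal representation $S_0$, and let $\rho$ be the action of $\fg$ on $S_0$. The map $\tau\colon S_0\to\Lambda^2\R^n\otimes\fg$ is quadratic and equivariant, with polarization $\tau(\cdot,\cdot)$. The symmetric endomorphism $\fR$ is smooth and commutes with $G$. It is thus a section of a bundle associated with the frame bundle, so the functional makes sense on any other lift $P'$. Until Section~\ref{sec:coercive} we use only the second line of \eqref{eq:GSW} and the fact that $\GSW$ is bounded below.

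On each small geodesic ball we fix an orthonormal frame. A \emph{trivialization} is a section of $P$ covering this frame. In a trivialization, $A$ is a $\fg$-valued $1$-form $a$, with
\[
F_a=da+\tfrac12[a\wedge a],\qquad\nabla_A=d+\omega+\rho(a),
\]
where $\omega$ is a fixed smooth form. Transition functions are $G$-valued up to a fixed factor coming from the frames, which we suppress.

\begin{exmp}\label{ex:H}
For $\cH$ we have $S=T^*M\otimes V$ with $V=E$ and $\tau(\sigma)=\bar\sigma\wedge\sigma$. For $\KW$ we have $S=T^*M\otimes V$ with $V=\ad P$ and $\tau(\sigma)=[\sigma\wedge\sigma]$. In both cases $\fR=\Ric$, the connections are exactly the metric connections on $V$, and $\tau(\sigma)=0$ if and only if the real linear map $\sigma\colon TM\to V$ has rank at most one.
\end{exmp}

\subsection{Palais--Smale sequences}
For $n\le4$, the configuration space consists of all pairs $(A,\sigma)$ of class $W^{1,2}$, and $\GSW$ is a smooth function on it. For $n\ge5$ we consider only smooth pairs. The first variation is
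\begin{equation}\label{eq:var}
\begin{split}
\tfrac12d\GSW(A,\sigma)(b,\eta)=\int_M&\langle F_A,d_Ab\rangle+\langle\nabla_A\sigma,\rho(b)\sigma\rangle\\
&+\langle\nabla_A\sigma,\nabla_A\eta\rangle+\langle\fR\sigma,\eta\rangle+\tfrac12\langle\tau(\sigma),\tau(\sigma,\eta)\rangle .
\end{split}
\end{equation}
We measure $x=(b,\eta)$ in the gauge-invariant norm $\|x\|_A^2=\|\nabla_Ax\|_{L^2}^2+\|x\|_{L^2}^2$. By the Kato and Sobolev inequalities,
\begin{equation}\label{eq:sob}
\|x\|_{L^4}\le C\|x\|_A\quad(n\le4),\qquad\|x\|_{L^{2n/(n-2)}}\le C\|x\|_A\quad(n\ge5),
\end{equation}
with $C$ independent of $A$. For $n\le4$ it follows that
\begin{equation}\label{eq:equiv}
\|x\|_{A'}\le(1+C\|A-A'\|_{L^4})\|x\|_A .
\end{equation}

A \emph{Palais--Smale sequence} is a sequence $(A_k,\sigma_k)$ on which $\GSW$ is bounded and $d\GSW\to0$ in the norm dual to $\|\cdot\|_{A_k}$. Its level is $\lim\GSW(A_k,\sigma_k)$, if this exists. The \emph{Palais--Smale condition} asks that every such sequence have a subsequence which converges in $W^{1,2}$ after gauge transformations. In \cite{AJJ} the convergence $d\cH\to0$ in $W^{-1,2}$ is used in a gauge in which the sequence is bounded in $W^{1,2}$. By \eqref{eq:equiv}, it agrees with our definition in such a gauge.

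Finally, \eqref{eq:GSW} gives
\begin{equation}\label{eq:bound}
\|F_A\|_{L^2}^2+\|\nabla_A\sigma\|_{L^2}^2+\tfrac14\|\tau(\sigma)\|_{L^2}^2\le\GSW(A,\sigma)+C\|\sigma\|_{L^2}^2 .
\end{equation}

\section{Regularity and local compactness}\label{sec:local}

In this section $n\le4$, and $B$ is the unit ball with a smooth metric that is $C^2$-close to the Euclidean one. We start from Uhlenbeck's gauge theorem \cite{U1}; see also \cite[Ch.~6]{Weh}.

\begin{lem}\label{lem:gauge}
There are $\eps_0,C>0$ such that every Lipschitz connection on $B$ with $\int_B|F_A|^2\le\eps_0$ has a trivialization, of class $C^0\cap W^{2,2}$, in which
\[
d^*a=0,\qquad\|a\|_{W^{1,2}(B)}\le C\|F_A\|_{L^2(B)} .
\]
\end{lem}

The next lemma is the local form of \cite[Thm.~1.1]{AJJ}. We include a short proof.

\begin{lem}\label{lem:reg}
A $W^{1,2}$ weak solution $(a,\sigma)$ of the Euler--Lagrange equations on $B$ with $d^*a=0$ is smooth.
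\end{lem}

\begin{proof}
The components of $U=(a,\sigma)$ satisfy a system
\[
\Delta U=\partial(W\#U)+Y\#U,
\]
where $\#$ denotes bilinear expressions, $|W|\le C(1+|U|)$ and $|Y|\le C(1+|U|^2+|\nabla U|)$. Thus $W\in L^4$ and $Y\in L^2$. On a small ball, the H\"older and Sobolev inequalities show that $u\mapsto\partial(W\#u)+Y\#u$ has small norm from $W_0^{1,p}$ to $W^{-1,p}$ for $p=2,3$. The corresponding Dirichlet problem is therefore uniquely solvable for both exponents.

For a cutoff function $\chi$, the product $\chi U$ solves this linear problem with an inhomogeneous term in $W^{-1,3}$. Hence $U\in W^{1,3}_{\rm loc}\subset L^{12}_{\rm loc}$. The right side of the system now lies in $W^{-1,6}_{\rm loc}$, so $U\in W^{1,6}_{\rm loc}$. Then it lies in $L^6_{\rm loc}$, so $U\in W^{2,6}_{\rm loc}$. Schauder theory finishes the proof.
\end{proof}

\begin{lem}\label{lem:strong}
The following holds if $\eps_0$ is small enough. Let $h_k\to h$ be smoothly converging metrics on $B$. Let $a_k$ be connection forms given by Lemma~\ref{lem:gauge} for $h_k$, with $a_k\rightharpoonup a$ in $W^{1,2}$. Suppose that the functionals $b\mapsto\int_B\langle F_{a_k},d_{a_k}b\rangle$, computed with $h_k$, converge strongly in the dual of $W^{1,2}_0$. Then $a_k\to a$ strongly in $W^{1,2}_{\rm loc}$.
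\end{lem}

\begin{proof}
Fix a cutoff function $\chi$ and put $w_k=\chi(a_k-a)$. We have $\chi w_k\rightharpoonup0$ in $W_0^{1,2}$ and $d_{a_k}(\chi w_k)\rightharpoonup0$ in $L^2$. Hence
\[
\int_B\langle F_{a_k}-F_a,d_{a_k}(\chi w_k)\rangle\to0 .
\]
Since $a_k\to a$ in $L^2$ and $\|a_k\|_{L^4}\le C\sqrt{\eps_0}$, we can write
\[
\chi(F_{a_k}-F_a)=dw_k+e_k,\qquad d_{a_k}(\chi w_k)=\chi(dw_k+e_k'),
\]
where $\|e_k\|_{L^2}+\|e_k'\|_{L^2}\le C\sqrt{\eps_0}\|w_k\|_{L^4}+o(1)$. It follows that $\|dw_k\|_{L^2}\le C\sqrt{\eps_0}\|w_k\|_{L^4}+o(1)$. Also $d^*w_k\to0$ in $L^2$. G\aa rding's inequality gives $\|w_k\|_{W^{1,2}}\le C\sqrt{\eps_0}\|w_k\|_{W^{1,2}}+o(1)$, with $C$ independent of $\chi$.
\end{proof}

We fix such an $\eps_0$. In the last two lemmas $n=4$, so that $\YM$ is conformally invariant. The method goes back to \cite{U2}.

\begin{lem}\label{lem:fill}
Let $A_k$ be smooth connections on the annuli $B_{2r_k}\setminus B_{r_k}$ whose Yang--Mills energies tend to $0$. Then there are Lipschitz connections over $B_{2r_k}$ which agree with $A_k$ near $\partial B_{2r_k}$ and whose energies tend to $0$.
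\end{lem}

\begin{proof}
We may use the Euclidean metric and take $r_k=1$. By Fubini's theorem there are $t_k\in(1,2)$ such that the curvature of $A_k$ restricted to $\partial B_{t_k}\cong S^3$ tends to $0$ in $L^2$. By Uhlenbeck's compactness theorem in dimension three \cite{U1}, the restrictions subconverge modulo gauge, weakly in $W^{1,2}$ and strongly in $L^4$. Every limit is flat, hence trivial.

So in suitable smooth trivializations the restrictions are forms $\alpha_k$ with $\alpha_k\to0$ in $L^4$, and therefore $d\alpha_k\to0$ in $L^2$. Extend these trivializations outwards by radial parallel transport. On $B_{t_k}$ use the form $\chi(|x|/t_k)\pi^*\alpha_k$, where $\pi$ is the radial projection, $\chi=0$ near $0$, and $\chi=1$ near $1$.
\end{proof}

\begin{lem}\label{lem:remove}
A smooth solution of the Euler--Lagrange equations on $B\setminus\{0\}$ with $F_A,\nabla_A\sigma\in L^2$ and $\sigma\in L^4$ extends, together with its bundle, to a smooth solution on $B$.
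\end{lem}

\begin{proof}
After shrinking and rescaling the ball, we may assume that $\int_B|F_A|^2<\eps_0/2$. Fill in $A$ on $B_{2^{-j}}$ by Lemma~\ref{lem:fill} and apply Lemma~\ref{lem:gauge}. This gives Coulomb forms $a_j$, bounded in $W^{1,2}(B)$, which represent $A$ outside $B_{2^{-j}}$. The corresponding trivializations are bounded in $W^{1,4}_{\rm loc}(B\setminus\{0\})$. They subconverge to a trivialization in which $A$ is a form $a\in W^{1,2}(B)$ with $d^*a=0$.

In this trivialization $d\sigma=\nabla_A\sigma-\omega\sigma-\rho(a)\sigma\in L^2$. A point has zero capacity, so $(a,\sigma)$ is a $W^{1,2}$ weak solution on $B$. It is smooth by Lemma~\ref{lem:reg}. The trivialization relates two smooth connection forms, so it is smooth away from $0$.
\end{proof}

\section{Compactness of Palais--Smale sequences}\label{sec:compact}

We first construct a weak limit and show that the sections lose no energy. Strong convergence of the connections away from $\Sigma$ then follows from Lemma~\ref{lem:strong}. The last two steps account for the energy lost at $\Sigma$.

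\begin{proof}[Proof of Theorem~\ref{thm:bubble}]
We may replace $(A_k,\sigma_k)$ by sufficiently close smooth pairs. By \eqref{eq:sob} and \eqref{eq:equiv}, this affects neither the hypotheses nor the conclusions. We pass to subsequences without comment.

By \eqref{eq:bound}, the quantities $F_{A_k}$, $\nabla_{A_k}\sigma_k$ and $\tau(\sigma_k)$ are bounded in $L^2$. By \eqref{eq:sob}, $\sigma_k$ is bounded in $L^4$. The measures $\mu_k=|F_{A_k}|^2d\mathrm{vol}$ converge weakly to a measure $\mu$. Let $\Sigma=\{x:\mu(\{x\})\ge\eps_0\}$ if $n=4$, and $\Sigma=\emptyset$ if $n\le3$.

\step{1} We construct the limit. Cover $M\setminus\Sigma$ by a locally finite family of balls $B^\alpha$ on which Lemma~\ref{lem:gauge} applies to $A_k$ for large $k$, after rescaling. For $n\le3$ this is possible because rescaling a ball of radius $r$ to unit size multiplies $\YM$ by $r^{4-n}$.

In the resulting trivializations, $(a_k^\alpha,\sigma_k^\alpha)$ is bounded in $W^{1,2}$. It converges weakly in $W^{1,2}$, strongly in $L^2$ and almost everywhere to some $(a^\alpha,\sigma^\alpha)$. For smooth compactly supported $(b,\eta)$, every term in \eqref{eq:var} pairs a weakly convergent sequence in $L^2$ with a strongly convergent one. So the limit is a weak solution, and it is smooth by Lemma~\ref{lem:reg}.

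Regard $G$ as a matrix group. The transition functions $g_k=g_k^{\alpha\beta}$ satisfy
\begin{equation}\label{eq:trans}
dg_k=g_ka_k^\beta-a_k^\alpha g_k .
\end{equation}
They converge weakly in $W^{1,4}$ and almost everywhere. The limits satisfy the cocycle condition and the limit of \eqref{eq:trans}, so they are smooth. We obtain a smooth solution $(A,\sigma)$ on a bundle over $M\setminus\Sigma$. By lower semicontinuity and Lemma~\ref{lem:remove}, it extends to a smooth critical point on a bundle $P'$ over $M$.

\step{2} We prove (2). Taking $(b,\eta)=(0,\sigma_k)$ in \eqref{eq:var} gives
\[
\int_M|\nabla_{A_k}\sigma_k|^2+\tfrac12|\tau(\sigma_k)|^2=-\int_M\langle\fR\sigma_k,\sigma_k\rangle+o(1).
\]
The critical point $(A,\sigma)$ satisfies the same identity without the error term. The functions $\langle\fR\sigma_k,\sigma_k\rangle$ converge almost everywhere and are bounded in $L^2$, so their integrals converge. Therefore
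\begin{equation}\label{eq:mass}
\int_M|\nabla_{A_k}\sigma_k|^2+\tfrac12|\tau(\sigma_k)|^2\longrightarrow\int_M|\nabla_A\sigma|^2+\tfrac12|\tau(\sigma)|^2 .
\end{equation}
View the integrands as measures. By lower semicontinuity, the weak limit of those on the left dominates the one on the right. By \eqref{eq:mass}, the two are equal. In particular no mass is lost at $\Sigma$, and $\nabla_{A_k}\sigma_k$ and $\tau(\sigma_k)$ converge strongly in each $L^2(B^\alpha)$. Their pointwise norms therefore converge in $L^2(M)$.

By the Kato and Sobolev inequalities,
\[
\|(|\sigma_k|-t)_+\|_{L^4}^2\le C\int_{\{|\sigma_k|>t\}}|\nabla_{A_k}\sigma_k|^2+|\sigma_k|^2 .
\]
The integrands are equi-integrable, and the domain has volume at most $Ct^{-2}$. So the right side tends to $0$ as $t\to\infty$, uniformly in $k$. Thus $|\sigma_k|^4$ is equi-integrable. Vitali's theorem gives $|\sigma_k|\to|\sigma|$ in $L^4(M)$ and $\sigma_k^\alpha\to\sigma^\alpha$ in $L^4(B^\alpha)$.

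\step{3} We prove (1). By Step 2, the functionals $b\mapsto\int\langle\nabla_{A_k}\sigma_k,\rho(b)\sigma_k\rangle$ converge strongly in the dual of $W_0^{1,2}(B^\alpha)$. By \eqref{eq:var}, Lemma~\ref{lem:strong} applies, and $a_k^\alpha\to a^\alpha$ in $W^{1,2}_{\rm loc}$. Since $d\sigma_k=\nabla_{A_k}\sigma_k-\omega\sigma_k-\rho(a_k)\sigma_k$, also $\sigma_k^\alpha\to\sigma^\alpha$ in $W^{1,2}_{\rm loc}$.

Now \eqref{eq:trans} shows that $g_k$ converges in $W^{1,4}_{\rm loc}$, and then in $W^{2,2}_{\rm loc}$. For $n\le3$ this implies locally uniform convergence. For $n=4$ we argue as in \cite{Riv}. The Coulomb conditions give
\[
\Delta g_k=dg_k\#a_k^\beta+a_k^\alpha\#dg_k .
\]
Since $W^{1,2}$ embeds in the Lorentz space $L^{4,2}$, the right side converges in $L^{2,1}_{\rm loc}$. The Green function lies in the dual space $L^{2,\infty}$, so again $g_k$ converges locally uniformly.

Choose finitely many of the balls covering $\overline\Omega$ and apply the patching construction of \cite[Sect.~3]{U1}. After shrinking the balls slightly, it yields $G$-valued maps $h_k^\alpha$ with $g_k^{\alpha\beta}=(h_k^\alpha)^{-1}g^{\alpha\beta}h_k^\beta$. These are defined one ball at a time. On the overlap with the previous balls, $h_k^\alpha$ is determined by this relation and is close to $1$; it is extended as $\exp(\chi\log h_k^\alpha)$ with a fixed cutoff $\chi$. These operations are continuous on the Banach algebra $C^0\cap W^{2,2}$, so $h_k^\alpha\to1$ in this algebra. The $h_k^\alpha$ define the required isomorphisms $u_k$.

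We have shown that $\mu=|F_A|^2d\mathrm{vol}$ off $\Sigma$ and that
\begin{equation}\label{eq:defect}
\GSW(A_k,\sigma_k)\to\GSW(A,\sigma)+\mu(\Sigma).
\end{equation}
If $\Sigma=\emptyset$, then $P'\cong P$ and the proof is complete. From now on $n=4$.

\step{4} We show that necks carry no energy. By Step 2, the functions $(|\nabla_{A_k}\sigma_k||\sigma_k|)^{4/3}$ are equi-integrable. Hence, on any sequence of balls with radii tending to $0$,
\begin{equation}\label{eq:YMPS}
\Bigl|\int\langle F_{A_k},d_{A_k}b\rangle\Bigr|\le o(1)\bigl(\|\nabla_{A_k}b\|_{L^2}+\|b\|_{L^4}\bigr)
\end{equation}
for all $b$ supported in the $k$-th ball. This estimate is scale invariant.

\begin{clm}
There is $\eps_1\in(0,\eps_0/2)$ with the following property. Consider concentric balls $B_{r_k}\subset B_{R_k}$ in $M$, with $R_k\to0$ and $r_k/R_k\to0$. Suppose that
\[
\mu_k(B_{R_k}\setminus B_{r_k})\le\eps_1+o(1),\qquad
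\mu_k(B_{4r_k}\setminus B_{r_k})+\mu_k(B_{R_k}\setminus B_{R_k/2})\to0 .
\]
Then $\mu_k(B_{R_k}\setminus B_{r_k})\to0$.
\end{clm}

To see this, fill in $A_k$ on $B_{2r_k}$ by Lemma~\ref{lem:fill}. The new connection on $B_{R_k}$ has energy $e_k=\mu_k(B_{R_k}\setminus B_{r_k})+o(1)$. Lemma~\ref{lem:gauge} represents it by a form $a_k$ with $\|\nabla a_k\|_{L^2}+\|a_k\|_{L^4}\le C\sqrt{e_k}$.

Let $\varphi_k$ be a cutoff function supported in $B_{R_k}\setminus B_{2r_k}$ and equal to $1$ on $B_{R_k/2}\setminus B_{4r_k}$, with $\|d\varphi_k\|_{L^4}\le C$. Taking $b=\varphi_ka_k$ in \eqref{eq:YMPS} gives
\[
\int\varphi_k\bigl\langle F_{a_k},F_{a_k}+\tfrac12[a_k\wedge a_k]\bigr\rangle+\langle F_{a_k},d\varphi_k\wedge a_k\rangle=o(1).
\]
The last term tends to $0$, since the energy on the support of $d\varphi_k$ does. Hence $e_k\le Ce_k^{3/2}+o(1)$. The Claim follows if $\eps_1$ is small.

\step{5} We identify the atoms of $\mu$. Given points $x_k$ and scales $s_k\to0$, dilate normal coordinates at $x_k$ by $s_k^{-1}$. By \eqref{eq:YMPS}, the argument of Step 1 and Lemma~\ref{lem:strong} apply to the rescaled connections, with the section omitted. So the rescaled measures converge to a measure on $\R^4$ of the form
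\begin{equation}\label{eq:nu}
\nu=|F_{B'}|^2dx+\sum_i\theta_i\delta_{z_i},\qquad\theta_i\ge\eps_0 .
\end{equation}
Here $B'$ is a possibly flat Yang--Mills connection. It extends to $S^4$ by Lemma~\ref{lem:remove} and conformal invariance.

Let $\theta\ge\eps_0$ be the mass of an atom of $\mu$, or of an atom of some $\nu$ as in \eqref{eq:nu}. We show by induction on $\lfloor\theta/\eps_1\rfloor$ that $\theta$ is a finite sum of energies of Yang--Mills connections on $S^4$. By a diagonal argument there are $y_k\in M$ and $R_k\to0$ with
\[
\mu_k(B_{R_k}(y_k))\to\theta,\qquad\mu_k\bigl(B_{LR_k}(y_k)\setminus B_{R_k/L}(y_k)\bigr)\to0\quad\text{for every }L>1 .
\]
Among the balls in $B_{R_k}(y_k)$ of $\mu_k$-measure at least $\theta-\eps_1$, let $B_{s_k}(x_k)$ have the least radius. Then $s_k/R_k\to0$ and $\mathrm{dist}(x_k,y_k)/R_k\to0$. Let $\nu$ be the limit \eqref{eq:nu} for $(x_k,s_k)$. We have $\nu(\R^4)\ge\theta-\eps_1$. Every atom of $\nu$ has mass $\theta_i\le\theta-\eps_1$, since otherwise a ball of radius $s_k/2$ would have been admissible.

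Choose $r_k$ with $r_k/s_k\to\infty$ so slowly that $r_k/R_k\to0$ and that both $\mu_k(B_{r_k}(x_k))$ and $\mu_k(B_{4r_k}(x_k))$ tend to $\nu(\R^4)$. The Claim applies to $B_{R_k}(x_k)\setminus B_{r_k}(x_k)$ and gives
\[
\theta=\nu(\R^4)=\YM(B')+\sum_i\theta_i .
\]
The induction hypothesis applies to each of the finitely many $\theta_i$. Discarding flat connections and using \eqref{eq:defect}, we obtain (3), with $\sum_j\YM(B_j)=\mu(\Sigma)$. In particular, $J=0$ implies $\Sigma=\emptyset$.

If $\fg$ is abelian, the curvature of a Yang--Mills connection on $S^4$ is a harmonic $2$-form with values in a trivial bundle. It therefore vanishes, and $J=0$.
\end{proof}

\section{Failure of compactness and the proof of the main theorem}\label{sec:failure}

In this section we construct three kinds of non-compact Palais--Smale sequences. The first escapes to infinity, the second carries a non-abelian bubble, and the third exists only above dimension four.

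\subsection{Dimensions at most four}

\begin{prop}\label{prop:ekeland}
Let $n\le4$. There is a Palais--Smale sequence at the level $\inf\GSW$. If $c_\infty<\infty$, there is one at the level $c_\infty$ with $\|\sigma_k\|_{L^2}\to\infty$.
\end{prop}

\begin{proof}
For the second statement, choose $x_k=(A_k,\sigma_k)$ with $\|\sigma_k\|_{L^2}\to\infty$ and $\GSW(x_k)\to c_\infty$. Let $\mathcal B_k$ be the closed unit ball about $x_k$ in the Hilbert norm $\|\cdot\|_{A_k}$. On $\mathcal B_k$ we have $\|\sigma\|_{L^2}\ge\|\sigma_k\|_{L^2}-1$. Hence $\GSW(x_k)\le\inf_{\mathcal B_k}\GSW+\delta_k^2$ for some positive $\delta_k\to0$.

Ekeland's variational principle gives $x_k'\in\mathcal B_k$ with $\|x_k'-x_k\|_{A_k}\le\delta_k$ and $\GSW(x_k')\le\GSW(x_k)$, such that
\[
|d\GSW(x_k')(y)|\le\delta_k\|y\|_{A_k}\quad\text{for all }y .
\]
By \eqref{eq:sob} and \eqref{eq:equiv}, $x_k'$ is the desired sequence. The first statement follows in the same way from a minimizing sequence.
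\end{proof}

\begin{prop}\label{prop:glue}
Let $n=4$ and let $\fg$ be non-abelian. If $\GSW$ has a smooth critical point $(A,\sigma)$ on $P$, then it has a Palais--Smale sequence on $P$ whose curvature concentrates at a point.
\end{prop}

\begin{proof}
The trivial $\mathrm{SU}(2)$-bundle over the round $S^4$ carries a smooth non-flat Yang--Mills connection \cite{SSU,SS}. Write it in a global trivialization, pull it back to $\R^4$, and apply an embedding $\mathfrak{su}(2)\to\fg$. We get a $\fg$-valued Yang--Mills form $\beta$. Its dilations $\beta_s=s^{-1}\beta_\mu(x/s)dx^\mu$ satisfy
\[
|\nabla^j\beta_s|\le C_j\,s(s+|x|)^{-2-j}.
\]
In normal coordinates and a smooth trivialization, put $A_s=A+\chi\beta_s$, where $\chi$ is a fixed cutoff function equal to $1$ near the origin.

We expand the Yang--Mills operator and use the Euclidean equation for $\beta_s$. The remaining terms come from $A$, from $\chi$, and from the $O(|x|^2)$ deviation of the metric. They give
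\[
|d_{A_s}^*F_{A_s}-d_A^*F_A|\le Cs(s+|x|)^{-3},
\]
which tends to $0$ in $L^{4/3}$ as $s\to0$. Also $\chi\beta_s\to0$ in $L^2$. Since $\sigma$ and $\nabla_A\sigma$ are bounded, the other terms of \eqref{eq:var} at $(A_s,\sigma)$ differ from those at $(A,\sigma)$ by at most $C\|\chi\beta_s\|_{L^2}\|(b,\eta)\|_{A_s}$.

Finally, $F_{A_s}-F_A-\chi F_{\beta_s}\to0$ in $L^2$. So $(A_s,\sigma)$, $s\to0$, is a Palais--Smale sequence at the level $\GSW(A,\sigma)+\YM(\beta)$, and the energy $\YM(\beta)>0$ concentrates at the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A Palais--Smale sequence at a level $c<c_\infty$ has $\|\sigma_k\|_{L^2}$ bounded. Under (a) it subconverges by Theorem~\ref{thm:bubble}. If $c_\infty<\infty$, the condition fails at $c_\infty$ by Proposition~\ref{prop:ekeland}, whether or not (a) holds.

It remains to show that (a) is necessary. Suppose that the Palais--Smale condition holds, that $n=4$, and that $\fg$ is non-abelian. The minimizing sequence of Proposition~\ref{prop:ekeland} subconverges modulo gauge, so its curvature does not concentrate. Theorem~\ref{thm:bubble} then gives a smooth critical point on $P$. The sequence provided by Proposition~\ref{prop:glue} has no subsequence converging modulo gauge, a contradiction.
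\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The equivalence in (1) follows from Theorem~\ref{thm:bubble}. On $\mathcal V$, \eqref{eq:bound} gives
\[
\|\sigma\|_{L^2}^4\le C\|\tau(\sigma)\|_{L^2}^2\le C\bigl(\GSW(A,\sigma)+C\|\sigma\|_{L^2}^2\bigr),
\]
so bounded energy implies a bounded $L^2$ norm. If $\tau^{-1}(0)=\{0\}$, then $\mathcal V$ is the whole space for large $c_0$, which proves (2). For (3), apply Theorem~\ref{thm:bubble} to the minimizing sequence of Proposition~\ref{prop:ekeland}.
\end{proof}

\subsection{Dimensions at least five}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
If $\fg$ is abelian, then $\ad P$ is flat, and Hodge theory gives a connection with harmonic curvature. This justifies the assertion about the existence of $A_0$.

\step{1} We choose the connection. Since $\rho\ne0$, a maximal abelian subalgebra $\mathfrak t\subset\fg$ acts with non-zero weight on some real plane $L\cong\mathbb C$ in $S_0$. For $\zeta\in\fg$, the compression of $\rho(\zeta)$ to $L$ is skew, so it equals $i\phi(\zeta)$ for a linear form $\phi$. This form is invariant under the maximal torus, so it vanishes on $\mathfrak t^\perp$. Thus there is $\xi\in\mathfrak t$ with
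\[
\phi(\zeta)=|\xi|^{-2}\langle\xi,\zeta\rangle,\qquad\rho(\xi)|_L=i .
\]
Choose a real $1$-form $\alpha$, compactly supported in the unit ball of $\R^n$, with $|\xi|^2\int|d\alpha|^2=c-\YM(A_0)$. In normal coordinates and a smooth trivialization, put
\[
a=\delta^{1-n/2}\alpha_\mu(x/\delta)\,dx^\mu,\qquad A=A_0+\xi a,\qquad\delta\to0 .
\]
Then $\|a\|_{L^2}=O(\delta)$, and $F_A=F_{A_0}+\xi\,da+O(\delta)$ in $L^2$. Hence $\YM(A)\to c$, and the energy $c-\YM(A_0)$ concentrates at the origin.

Let $\|(b,\eta)\|_A\le1$ and put $b^\xi=\langle\xi,b\rangle$. By \eqref{eq:sob} and H\"older's inequality,
\begin{equation}\label{eq:small}
\|(b,\eta)\|_{L^2(B_{2\delta})}\le C\delta,\qquad\|(b,\eta)\|_{L^1(B_{2\delta})}\le C\delta^{(n+2)/2}.
\end{equation}
Since $\langle\xi,[\xi,\cdot]\rangle=0$, we have $\nabla b^\xi=\langle\xi,\nabla_Ab\rangle+O(|b|)$. In particular $\|\nabla b^\xi\|_{L^2}\le C$. As $A_0$ is Yang--Mills, we get
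\begin{equation}\label{eq:j}
\int\langle F_A,d_Ab\rangle=\int\langle da,db^\xi\rangle+O(\delta)=\int j^\nu b^\xi_\nu\,dx+O(\delta).
\end{equation}
Here $j$ is the vector density corresponding to $d^*da$. It is supported in $B_\delta$, and $|j|\le C\delta^{-1-n/2}$.

\step{2} We choose a section whose current cancels $j$ on average. Put
\[
\ell=\delta^{5/4},\qquad N=\delta^{-9/8}.
\]
Consider the cubes $Q$ of a grid of side $\ell$ which meet $B_\delta$. For small $\delta$ they lie in $B_{2\delta}$. Fix a non-zero real function $\psi\in C_c^\infty((0,1)^n)$, and let $\psi_Q$ be its copy on $Q$. For constant covectors $p_Q$, define the $L$-valued section
\[
\sigma=\sum_QN\psi_Q(x)\,e^{ip_Q\cdot x}.
\]
We have $\nabla_A\sigma=d\sigma+ia\sigma+O(|\sigma|)$. Writing $h$ for the metric, we obtain from \eqref{eq:small} that
\begin{equation}\label{eq:J}
\int\langle\nabla_A\sigma,\rho(b)\sigma\rangle=\int I^\nu b^\xi_\nu\,dx+O(N^2\delta^{(n+2)/2}),
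\end{equation}
where
\[
I^\nu=|\xi|^{-2}N^2\psi_Q^2\sqrt{\det h}\;h^{\mu\nu}(a+p_Q)_\mu\quad\text{on }Q .
\]
The matrix $\ell^{-n}\int_Q\psi_Q^2\sqrt{\det h}\,h^{\mu\nu}dx$ is uniformly positive. So there is a unique $p_Q$ with $\int_Q(I+j)\,dx=0$. The oscillation of $a$ on $Q$ is at most $C\ell\delta^{-n/2}$. Therefore
\begin{equation}\label{eq:p}
|a+p_Q|\le C\bigl(\ell\delta^{-n/2}+N^{-2}\delta^{-1-n/2}\bigr)\le C\delta^{5/4-n/2}\quad\text{on }Q .
\end{equation}

\step{3} We estimate the derivative. By \eqref{eq:p}, $|I|\le C\delta^{-1-n/2}$, so $\|I+j\|_{L^2}\le C\delta^{-1}$. The Poincar\'e inequality on each cube gives
\[
\Bigl|\int(I+j)^\nu b^\xi_\nu\,dx\Bigr|\le C\ell\delta^{-1}=C\delta^{1/4}.
\]
By \eqref{eq:j} and \eqref{eq:J}, the first line of \eqref{eq:var} tends to $0$ uniformly in $b$. Next, \eqref{eq:p}, \eqref{eq:small} and $n\ge5$ give
\begin{gather*}
\|\nabla_A\sigma\|_{L^2}^2\le CN^2\delta^n(\ell^{-2}+\delta^{5/2-n})=C(\delta^{n-19/4}+\delta^{1/4})\le C\delta^{1/4},\\
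\|\sigma\|_{L^4}^4\le CN^4\delta^n\le C\delta^{1/2},\qquad
\int|\sigma|^3|\eta|\le CN^3\delta^{(n+2)/2}\le C\delta^{1/8}.
\end{gather*}
So the second line of \eqref{eq:var} tends to $0$ uniformly in $\eta$, and $\GSW(A,\sigma)\to c$.

Convergence modulo gauge in either topology of the statement would imply that $|F_A|$ converges in $L^2$. The concentration found in Step 1 excludes this.
\end{proof}

\section{Coerciveness of the \texorpdfstring{$\cH$}{H}-functional and the Kapustin--Witten functional}\label{sec:coercive}

We now work in the setting of Example~\ref{ex:H}. When $\sigma$ is large, the quartic term forces it to be close to rank one. Modulo gauge, it then becomes a $1$-form defined up to sign.

\subsection{Two-valued forms}
For a real $n\times l$ matrix $\psi$, put
\[
\Phi(\psi)=\frac1{\sqrt2}\Bigl(\frac{\psi\psi^t}{|\psi|},\,|\psi|\Bigr)\in\mathrm{Sym}^2\R^n\oplus\R,\qquad\Phi(0)=0 .
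\]
This map is homogeneous of degree one and smooth away from $0$, hence Lipschitz. It is $\mathrm O(l)$-invariant and $\mathrm O(n)$-equivariant. For $l=1$ we call it $\iota$. A computation in polar coordinates shows that $d\iota$ is isometric. So $\iota$ is a bi-Lipschitz, length-preserving map from $\R^n/\{\pm1\}$ onto a closed cone $X$, which is smooth away from $0$.

At a matrix $\psi=ve^t$ of rank one, with $|e|=1$, we have $\Phi(\psi)=\iota(v)$ and $d\Phi_\psi(\dot\psi)=d\iota_v(\dot\psi e)$. Hence
\begin{equation}\label{eq:dPhi}
\|d\Phi_\psi\|\le1\quad\text{whenever $\psi$ has rank one.}
\end{equation}

A \emph{two-valued $W^{1,2}$ form} $v$ is a $W^{1,2}$ section $u=\iota(v)$ of $\mathrm{Sym}^2T^*M\oplus\R$ with values in $X$. Where $v\ne0$, the equation $d\iota_v(\nabla v)=\nabla u$ defines the pair $(v,\nabla v)$ up to a common sign. On $\{v=0\}$ we have $\nabla u=0$ almost everywhere, and we put $\nabla v=0$. Quadratic expressions in $(v,\nabla v)$ are thus well defined. By dominated convergence, they depend continuously in $L^1$ on $u\in W^{1,2}$. Put
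\[
q(v)=\int_M|\nabla v|^2+\Ric(v,v).
\]
A \emph{test form} is a smooth, compactly supported $1$-form on an open subset of $M$, with values in a Euclidean line bundle $\mathcal I$ over that subset.

\begin{lem}\label{lem:dense}
Test forms are dense among two-valued $W^{1,2}$ forms. Consequently
\[
q(v)=\int_M|dv|^2+|d^*v|^2 .
\]
If $M$ is K\"ahler, then also $q(v)=4\int_M|\bar\partial v^{1,0}|^2$.
\end{lem}

\begin{proof}
Take the nearest point projection onto the link of $X$ in the unit sphere, multiply it by a cutoff function of the distance, and extend homogeneously. This gives an equivariant Lipschitz retraction $\Pi$ onto $X$, which is smooth away from $0$.

Let $u_j\to u=\iota(v)$ in $W^{1,2}$, with $u_j$ smooth. Then $\Pi(u_j)\to u$ in $W^{1,2}$, because $d\Pi$ is bounded and continuous away from $0$, and $\nabla u=0$ almost everywhere on $\{u=0\}$. Write $\Pi(u_j)=\iota(w)$. On the open set $\{w\ne0\}$, $w$ is a smooth form with values in the line bundle that it spans.

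Let $\chi$ vanish near $0$ and equal $1$ on $[1,\infty)$. Then $\chi(|w|/t)w$ is a test form. Its squared $W^{1,2}$ distance from $w$ is at most $C\int_{\{0<|w|<t\}}(|\nabla w|^2+|w|^2)$, which tends to $0$ with $t$.

Since $\mathcal I$ is flat, the two formulas hold for test forms by the Bochner formula and the K\"ahler identities. They extend by continuity.
\end{proof}

We also need the following estimate of Almgren \cite[Prop.~3.10]{DS}. Let $f$ be a Dirichlet-minimizing two-valued map on $B_r\subset\R^n$ whose trace lies in $W^{1,2}(\partial B_r)$. Then
\begin{equation}\label{eq:Alm}
\int_{B_r}|Df|^2\le c_nr\int_{\partial B_r}|D(f|_{\partial B_r})|^2,\qquad\text{with }(n-2)c_n<1 .
\end{equation}
A minimizer exists for the trace of any $W^{1,2}$ map \cite{DS}. Subtracting the mean of the two values does not increase the energy. So for a trace of the form $\pm v$, we may take the minimizer of the form $\pm w$.

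\begin{proof}[Proof of Theorem~\ref{thm:growth}]
By Lemma~\ref{lem:dense}, $\Lambda=\Lambda(M)$ is the infimum of $q(v)$ subject to $\|v\|_{L^2}=1$. It is attained, by the direct method applied to $u=\iota(v)$.

\step{1} We show that $\limsup m(r)/r^2\le\Lambda$. Let $w$ be an $\mathcal I$-valued test form of unit norm with $q(w)$ close to $\Lambda$. A generic section $s$ of $\mathcal I\otimes V$ vanishes on a submanifold of codimension at least two. Such a set has zero capacity, so we may assume that it is disjoint from the support of $w$.

Put $e=s/|s|$, and choose a metric connection $A$ on $V$ for which $e$ is parallel near the support of $w$. Then $\sigma=r\,w\otimes e$ satisfies $\tau(\sigma)=0$ and $|\nabla_A\sigma|=r|\nabla w|$. Hence $m(r)\le\YM(A)+r^2q(w)$ for all $r$.

\step{2} We show that $\liminf m(r)/r^2\ge\Lambda$. Let $r_k=\|\sigma_k\|_{L^2}\to\infty$ and $r_k^{-2}\GSW(A_k,\sigma_k)\to c<\infty$. Put $\psi_k=\sigma_k/r_k$. By \eqref{eq:bound}, $\nabla_{A_k}\psi_k$ is bounded in $L^2$ and $\tau(\psi_k)\to0$ in $L^2$. By equivariance, $u_k=\Phi(\psi_k)$ satisfies
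\[
|\nabla u_k|\le\vartheta_k|\nabla_{A_k}\psi_k|,\qquad\vartheta_k=\max(1,\|d\Phi_{\psi_k}\|)\le C,
\]
where we put $\vartheta_k=1$ on $\{\psi_k=0\}$.

Along a subsequence, $u_k\to u$ weakly in $W^{1,2}$, strongly in $L^2$ and almost everywhere, and $\tau(\psi_k)\to0$ almost everywhere. At almost every point, $\psi_k$ is therefore bounded and approaches the matrices of rank at most one. So $u=\iota(v)$ for a two-valued form $v$. By \eqref{eq:dPhi}, $\vartheta_k\to1$ almost everywhere on $\{u\ne0\}$. On this set $\vartheta_k^{-1}\nabla u_k\rightharpoonup\nabla u$ in $L^2$, and hence
\[
\int_M|\nabla v|^2\le\liminf\int_M|\nabla_{A_k}\psi_k|^2 .
\]
The tensor $\psi_k\psi_k^t$ is twice the product of the two components of $u_k$, so it converges to $v\otimes v$ in $L^1$. Thus $\|v\|_{L^2}=1$ and the Ricci terms converge. We conclude that $\Lambda\le q(v)\le c$.

\step{3} We characterize the case $\Lambda=0$. If $v$ is a $\Z_2$-harmonic $1$-form, the test forms $\chi(|v|/t)v$ converge to it in $W^{1,2}$ as $t\to0$. Hence $\Lambda=0$.

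Conversely, suppose that $\Lambda=0$, and let $v$ be a minimizer. Then $dv=0$ and $d^*v=0$ almost everywhere, and $v$ minimizes $q$ among all two-valued forms. The variations $(1+t\varphi)v$ show that $\Delta|v|^2\ge-C|v|^2$ in the sense of distributions, where $\Delta=-d^*d$. So $|v|$ is bounded.

Work in normal coordinates and a radial frame about any point, and put $D(r)=\int_{B_r}|Dv|^2dx$. For almost every $r$, replace $v$ in $B_r$ by a Dirichlet minimizer $\pm w$ with the same trace. The minimality of $v$ gives
\[
D(r)\le(1+Cr)\int_{B_r}|Dw|^2+C\int_{B_r}\bigl(|v|^2+|w|^2\bigr).
\]
The Poincar\'e inequality for $|w|-|v|\in W_0^{1,2}(B_r)$ gives
\[
\int_{B_r}|w|^2\le Cr^n+Cr^2\Bigl(D(r)+\int_{B_r}|Dw|^2\Bigr).
\]
Together with \eqref{eq:Alm}, these yield $D\le(1+Cr)c_nrD'+Cr^n$ for small $r$. Hence there is $\alpha\in(0,1)$ with
\[
(n-2+2\alpha)D\le rD'+Cr^n,\qquad\text{that is,}\qquad\bigl(r^{2-n-2\alpha}D\bigr)'\ge-Cr^{1-2\alpha}.
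\]
Integration gives $D(r)\le Cr^{n-2+2\alpha}$, uniformly in the centre. By Morrey's lemma, $\iota(v)$ is H\"older continuous.

So $Z=\{v=0\}$ is closed. Off $Z$, $v$ is locally a single-valued $W^{1,2}$ form which is closed and coclosed, and therefore smooth. Thus $v$ is a $\Z_2$-harmonic $1$-form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}\textup{(1)}]
If there is no $\Z_2$-harmonic $1$-form, then $\cH$ is coercive by Theorem~\ref{thm:growth}, and Theorem~\ref{thm:main} applies.

Let $M$ be K\"ahler with $\Lambda(M)=0$. By Lemma~\ref{lem:dense}, a minimizer satisfies $\bar\partial v^{1,0}=0$ almost everywhere. Then $v^{1,0}\otimes v^{1,0}$ is a non-zero, single-valued $W^{1,1}$ section of $\mathrm{Sym}^2\Omega^1_M$ which is annihilated by $\bar\partial$. It is therefore holomorphic. A smooth surface in $\mathbb{CP}^3$ has no non-zero holomorphic symmetric differentials \cite{Sak}.
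\end{proof}

\subsection{Riemann surfaces}
Let $n=2$, and let $K$ be the canonical bundle. For a hermitian line bundle $L$ with a unitary connection, put $\kappa_L=*iF_L$, so that $\int_M\kappa_L=2\pi\deg L$. Write $\sigma=\beta+\bar\gamma$, with $\beta\in\Gamma(K\otimes E)$ and $\gamma\in\Gamma(K\otimes E^{-1})$. Then $|\tau(\sigma)|=\bigl||\beta|^2-|\gamma|^2\bigr|$, and
\begin{equation}\label{eq:surface}
\cH(A,\sigma)=\int_M\zeta^2+2|\bar\partial_A\beta|^2+2|\bar\partial_A\gamma|^2,\qquad\zeta=\kappa_E+\tfrac12(|\beta|^2-|\gamma|^2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:H}\textup{(2)}]
By Theorem~\ref{thm:main}, we have to show that $\cH$ fails to be coercive exactly when $|\deg E|\le2g-2$.

\step{1} Suppose that $|\deg E|\le2g-2$. We follow \cite{Hit}. Take a non-zero holomorphic quadratic differential and split its divisor into effective parts of degrees $2g-2\pm\deg E$. This gives a connection on $E$ and non-zero holomorphic sections $\beta,\gamma$.

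For $t>0$, apply the complex gauge transformation $e^u$ to $(A,t\beta,t\gamma)$, where $u$ is real. By \eqref{eq:surface}, the result has zero energy if
\[
-\Delta u+\kappa_E+\tfrac12t^2(e^{2u}|\beta|^2-e^{-2u}|\gamma|^2)=0 .
\]
This is the Euler--Lagrange equation of
\[
\int_M\tfrac12|du|^2+\kappa_Eu+\tfrac14t^2(e^{2u}|\beta|^2+e^{-2u}|\gamma|^2).
\]
The latter functional is convex. It is coercive on $W^{1,2}$ by the Jensen and Poincar\'e inequalities, because neither $\beta$ nor $\gamma$ vanishes identically. Its minimizer is smooth by Trudinger's inequality and elliptic regularity. We obtain zeros of $\cH$ with $\|\sigma\|_{L^2}^2\ge2t^2\int_M|\beta\gamma|$, which tends to infinity with $t$.

\step{2} Conversely, let $(A_k,\sigma_k)$ be smooth, with $\cH(A_k,\sigma_k)\le C$ and $r_k=\|\sigma_k\|_{L^2}\to\infty$. We show that $|\sigma_k|\to\infty$ almost everywhere along a subsequence.

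By \eqref{eq:bound} and \eqref{eq:surface}, the quadratic differentials $\phi_k=r_k^{-2}\beta_k\gamma_k$ are bounded in $W^{1,1}$, and $\bar\partial\phi_k\to0$ in $L^1$. So they subconverge, in $L^1$ and almost everywhere, to a holomorphic $\phi$. We have
\[
0\le|\sigma_k|^2-2|\beta_k\gamma_k|\le|\tau(\sigma_k)|,\qquad\|\tau(\sigma_k)\|_{L^2}\le Cr_k .
\]
Hence $\int_M|\phi|=\frac12$, and $\phi$ has finitely many zeros. The assertion follows from $|\sigma_k|^2\ge2r_k^2|\phi_k|$.

\step{3} We bound the degree. For a section $s$ of a line bundle $L$, put $j=\mathrm{Im}(\bar s\nabla s)$ and $\mathcal D=|\partial s|^2-|\bar\partial s|^2$. A direct computation gives
\[
*dj=\mathcal D-\kappa_L|s|^2,\qquad *(d|s|^2\wedge j)=|s|^2\mathcal D .
\]
Let $f$ be a smooth function with $f(0)=1$. Stokes' theorem for the form $|s|^{-2}(1-f(|s|^2))j$ yields
\[
2\pi\deg L=\int_Mf(|s|^2)\kappa_L-f'(|s|^2)\mathcal D .
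\]
Fix $T>0$. Choose $f$ non-increasing, with $f=0$ on $[T,\infty)$ and $|f'|\le2/T$. Take $L=K\otimes E^{-1}$ and $s=\gamma_k$. Where $|\gamma_k|^2\le T$, we have
\[
\kappa_L=\kappa_K-\zeta_k+\tfrac12(|\beta_k|^2-|\gamma_k|^2)\ge\tfrac12|\sigma_k|^2-T-C-|\zeta_k| .
\]
Therefore
\[
2\pi\deg L\ge-\int_M\bigl(T+C+|\zeta_k|-\tfrac12|\sigma_k|^2\bigr)_+-\frac2T\int_M|\bar\partial_{A_k}\gamma_k|^2 .
\]
The first integrand is bounded in $L^2$. The set where it is non-zero has measure tending to $0$, by Step 2 and Chebyshev's inequality for $\zeta_k$. So the first integral tends to $0$, and $2\pi\deg L\ge-C/T$.

Letting $T\to\infty$, we get $\deg E\le2g-2$. The same argument with $\beta_k$ gives $-\deg E\le2g-2$.
\end{proof}

\end{document}
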